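\documentclass[12pt]{article}

\usepackage{mathrsfs}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Def-Prop}[Theorem]{Definition-Proposition}

\title{On the invariant weight of a non-compact cocycle twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short proof of De Commer's theorem that the product of
the quantum groups $SU_{q_k}(2)$, for any square summable sequence of
parameters, has a unitary 2-cocycle twist which is locally compact but not
compact. The invariance of the twisted weight is obtained on all positive
elements at once, by comparing two increasing sequences of bounded
functionals. No modular theory is needed for this.
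\end{abstract}

\section*{Introduction}

The compact quantum groups of Woronowicz (\cite{Wor1}, \cite{Wor2}) are those
locally compact quantum groups of Kustermans and Vaes (\cite{Kus1},
\cite{Kus2}) whose invariant weights are finite. In the locally compact theory
the existence of these weights is an axiom, and checking it tends to be the
hard part of a construction. Cocycle twisting is a good illustration.
Conjugating a coproduct by a unitary 2-cocycle obviously preserves
coassociativity, but it is not obvious what becomes of the weights. After work
of Enock and Vainerman (\cite{Eno}) and of Fima and Vainerman (\cite{Fim}) on
cocycles lifted from abelian subgroups, De Commer proved by means of Galois
objects that every twist has invariant weights (\cite{DeC2}).

In \cite{DeC1}, he showed that these weights can be infinite even if the
original ones are finite. For an arbitrary square summable real sequence with
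$0<|q_k|<1$, he constructed a cocycle $\Omega$ on $\prod_k SU_{q_k}(2)$ as a
limit of coboundaries, wrote down an infinite weight $\varphi_{\Omega}$, and
proved that it is semi-finite and both left and right invariant for the
twisted coproduct. Later he found that $SU_q(2)$ itself can be twisted into
the non-compact quantum group $\widetilde{E}_q(2)$ (\cite{DeC3}, see also
\cite{DeC4}). That result concerns a different cocycle, and goes through the
theory of projective representations and Galois objects. For compact quantum
groups of Kac type, on the other hand, all twists are compact (\cite{DeC4};
an elementary proof was given by Donvil and Vaes in \cite{Don}).

Our purpose is to prove the theorem of \cite{DeC1} more simply, for the same
parameters, the same cocycle and the same weight. Its main difficulty is the
invariance of $\varphi_{\Omega}$. In \cite{DeC1}, invariance is first checked
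on a dense subalgebra, by a computation with an operator valued weight. The
modular group of $\varphi_{\Omega}$ is then used to show that this subalgebra
is a core for the GNS map. Finally, a multiplicative isometry is constructed
to pass from the core to all integrable elements.

We will avoid all three steps. The weight $\varphi_{\Omega}$ is the supremum
of an increasing sequence of bounded functionals $\psi_n$. Convolution with a
normal state changes $\psi_n$ only by putting another state on the tensor
factors beyond the $n$-th. Since any two normal states are close on far away
factors, \emph{such a change cannot affect the supremum}.

It is this argument which is our contribution. The fact about normal states
behind it (Lemma \ref{LemTail}) is a standard form of the cluster property of
product states, compare \cite{Pow} and \cite{Lan}. The construction itself is
De Commer's, and so are the ideas for the two preparatory steps: comparing the
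unitary $w$ below with a generator of $C(SU_q(2))$ to get convergence, and
using infinite products of projections to get semi-finiteness. We prove these
steps in full, with shorter computations, so that no result of
\cite{DeC1,DeC2,DeC4,DeC3} is assumed.

There are two sections. \emph{The first section} collects the definitions and
standard facts on quantum groups which we use. \emph{The second section}
contains the proof: the cocycle is obtained in Theorem \ref{TheoCoc}, the
weight in Proposition \ref{PropSemi}, its invariance in Theorem \ref{TheoInv},
and the loss of compactness in Corollary \ref{CorMain}.

\textit{Remarks on notation:} We write $\iota$ for identity maps, and
$\otimes$ for spatial tensor products. A normal weight $\psi$ on a von Neumann
algebra $M$ is semi-finite if $\{x\mid \psi(x^*x)<\infty\}$ is $\sigma$-weakly
dense in $M$, and `nsf' abbreviates `normal, semi-finite and faithful'.

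Given a faithful normal state $\varphi$ on $M$, we put
$\|x\|_2=\varphi(x^*x)^{1/2}$. On $M\otimes M$ the same symbol refers to
$\varphi\otimes\varphi$. On the unit ball, this norm gives a complete metric
for the $\sigma$-strong topology (\cite{Tak}, Proposition III.5.3).

\section{Quantum groups and unitary 2-cocycles}

\begin{Def} (\cite{Kus2}) Let $M$ be a von Neumann algebra, and
$\Delta:M\rightarrow M\otimes M$ a normal unital $^*$-homomorphism with
$(\Delta\otimes\iota)\Delta=(\iota\otimes\Delta)\Delta$. A weight $\psi$ on
$M$ is \emph{left invariant}, respectively \emph{right invariant}, if
\[\psi((\omega\otimes\iota)\Delta(x))=\psi(x),\qquad\textrm{respectively}\qquad
\psi((\iota\otimes\omega)\Delta(x))=\psi(x),\]
for all normal states $\omega$ and all $x\in M^+$ with $\psi(x)<\infty$. One
calls $(M,\Delta)$ a \emph{von Neumann algebraic (or locally compact) quantum
group} if it has an nsf weight of each kind.
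\end{Def}

A left invariant nsf weight of a quantum group is unique up to a scalar
(\cite{Kus1}, \cite{Kus2}). If it is finite, $(M,\Delta)$ is called
\emph{compact}. It can then be normalized to the \emph{invariant state}
$\varphi$, which satisfies
\[(\iota\otimes\varphi)\Delta(x)=\varphi(x)1=(\varphi\otimes\iota)\Delta(x),
\qquad x\in M.\]
This happens exactly when $M=\mathscr{L}^{\infty}(\mathfrak{G})$ is the weak
closure of a compact quantum group $C(\mathfrak{G})$ of \cite{Wor2} in the GNS
representation of its invariant state.

Every $(M,\Delta)$ has a \emph{reduced} C$^*$-algebra, which is
$\sigma$-weakly dense in $M$ and on which the left invariant weight is densely
defined (\cite{Kus2}). It is a quotient of the \emph{universal} C$^*$-algebra
(\cite{Kus3}). In the compact case both algebras are unital. In the
non-compact case neither is: if the reduced algebra had a unit, its dense left
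ideal of square integrable elements would contain $1$.

\begin{Def} A unitary $\Omega\in M\otimes M$ is a \emph{2-cocycle} for
$(M,\Delta)$ if
\begin{equation}\label{EqCoc}
(\Omega\otimes 1)(\Delta\otimes\iota)(\Omega)=
(1\otimes\Omega)(\iota\otimes\Delta)(\Omega).
\end{equation}
The \emph{twisted coproduct} is the map
$\Delta_{\Omega}=\Omega\Delta(\,\cdot\,)\Omega^*$, which is coassociative by
\eqref{EqCoc}.
\end{Def}

For a unitary $u\in M$, the \emph{coboundary} $\Omega=(u\otimes u)\Delta(u^*)$
is a 2-cocycle, both sides of \eqref{EqCoc} being
$(u\otimes u\otimes u)(\Delta\otimes\iota)\Delta(u^*)$. In this case
$x\mapsto uxu^*$ is an isomorphism from $(M,\Delta)$ onto
$(M,\Delta_{\Omega})$. In particular, if $\varphi$ is an invariant state for
$\Delta$, then $\varphi(u^*\,\cdot\,u)$ is one for $\Delta_{\Omega}$.

\section{A limit of coboundaries destroys compactness}

Here is all that we need to know about $SU_q(2)$.

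\begin{Def-Prop}\label{PropSU} (\cite{Wor3}, \cite{Wor1}) Let $q$ be real with
$0<|q|<1$. Let $\xi_{j,l}$, for integers $j\geq 0$ and $l\in\mathbb{Z}$, be an
orthonormal basis of a Hilbert space. Then $C(SU_q(2))$ is the unital
C$^*$-algebra generated by the operators
\[a\,\xi_{j,l}=\sqrt{1-q^{2j}}\,\xi_{j-1,l},\qquad
b\,\xi_{j,l}=q^j\,\xi_{j,l+1},\]
where $\xi_{-1,l}=0$. It is a compact quantum group for the coproduct
\[\Delta(a)=a\otimes a-q\,b^*\otimes b,\qquad
\Delta(b)=b\otimes a+a^*\otimes b.\]
Its invariant state is faithful, and equals
\[\varphi=(1-q^2)\sum_{j\geq 0}q^{2j}\omega_j,\qquad\textrm{where }\;
\omega_j(x)=\langle x\,\xi_{j,0},\xi_{j,0}\rangle.\]
\end{Def-Prop}

Define matrix units by $e_{ij}\xi_{r,l}=\delta_{j,r}\xi_{i,l}$. They lie in
$C(SU_q(2))$, since $e_{00}$ is the norm limit of the powers of $b^*b$, and
$e_{ij}$ is a multiple of $(a^*)^ie_{00}a^j$. As in \cite{DeC1}, we use the
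projection $p$ and the unitaries $w$ and $v$ given by
\[p=e_{00},\qquad w=e_{01}+e_{12}+e_{20}+(1-e_{00}-e_{11}-e_{22}),\]
\[v=(w\otimes w)\Delta(w^*).\]

\emph{From now on, $(q_k)_{k\geq 1}$ is any real sequence with $0<|q_k|<1$ and
$\sum_k q_k^2<\infty$.} Put $M_k=\mathscr{L}^{\infty}(SU_{q_k}(2))$, and let
$\Delta_k,\varphi_k,p_k,w_k,v_k$ be the above objects for $q=q_k$. The product
of the $SU_{q_k}(2)$ (\cite{Wan}) is the compact quantum group $(M,\Delta)$
whose von Neumann algebra and invariant state are
\[(M,\varphi)=\bigotimes_{k=1}^{\infty}(M_k,\varphi_k),\]
and whose coproduct restricts to $\Delta_k$ on each $M_k\subseteq M$.

Let $M_{\leq n}$ and $M_{>n}$ be the von Neumann subalgebras generated by the
$M_k$ with $k\leq n$ and with $k>n$. Multiplication identifies
$M_{\leq n}\otimes M_{>n}$ with $M$. So for $\rho,\theta\in M_*$ there is a
unique $\rho\otimes_n\theta\in M_*$ such that
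\[(\rho\otimes_n\theta)(xy)=\rho(x)\theta(y),\qquad
x\in M_{\leq n},\ y\in M_{>n}.\]
For example, $\varphi\otimes_n\varphi=\varphi$. The operation $\otimes_n$ is
bilinear, sends pairs of positive functionals to positive functionals, and
satisfies $\|\rho\otimes_n\theta\|\leq\|\rho\|\,\|\theta\|$.

\begin{Lem}\label{LemTail} For all $\rho,\theta\in M_*$, the sequence
$\rho\otimes_n\theta$ converges in norm to $\theta(1)\rho$.
\end{Lem}

\begin{proof} The functionals $\varphi(z\,\cdot\,)$ with
$z\in\bigcup_m M_{\leq m}$ form a subspace of $M_*$. It separates the points
of $M$, as $\varphi$ is faithful and the union is $\sigma$-weakly dense, so it
is norm dense by the Hahn--Banach theorem. By the uniform bound on
$\otimes_n$, we may thus assume that $\rho$ and $\theta$ belong to it. Then,
for large $n$, we have $\rho(xy)=\rho(x)\varphi(y)$ and
$\theta(y)=\theta(1)\varphi(y)$ for all $x\in M_{\leq n}$ and $y\in M_{>n}$.
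Hence $\rho\otimes_n\theta=\theta(1)\rho$.
\end{proof}

The existence of the cocycle comes from the following estimate.

\begin{Lem}\label{LemEst} For $SU_q(2)$, one has
$|1-(\varphi\otimes\varphi)(v)|\leq 7q^2$.
\end{Lem}

\begin{proof} Put $d=w^*-a^*$. For $j=0,1$ we have
$\|d\,\xi_{j,0}\|=1-\sqrt{1-q^{2j+2}}\leq q^2$. The $\omega_j$ with $j\geq 2$
have total mass $q^4$ in $\varphi$, and $\|d\|\leq 2$. Therefore
$\|d\|_2^2\leq q^4+4q^4$. The formula for $\Delta(a)$ gives
\[1-v=(w\otimes w)\big(d\otimes w^*+a^*\otimes d-\Delta(d)\big)
+q\,wb\otimes wb^*.\]
Now apply $\varphi\otimes\varphi$. The last term contributes $0$, because $wb$
shifts the index $l$ and so $\varphi(wb)=0$. Each of the three terms in the
bracket has 2-norm at most $\|d\|_2$, the third by invariance of $\varphi$. The
Cauchy--Schwarz inequality yields the bound $3\sqrt{5}\,q^2\leq 7q^2$.
\end{proof}

Write $u_n=w_1\cdots w_n\in M_{\leq n}$. Its coboundary is
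\[\Omega_n=(u_n\otimes u_n)\Delta(u_n^*)=v_1\cdots v_n.\]

\begin{Theorem}\label{TheoCoc} The $\Omega_n$ converge $\sigma$-strongly$^*$
to a unitary 2-cocycle $\Omega$ for $(M,\Delta)$.
\end{Theorem}

\begin{proof} We use von Neumann's argument for infinite products
(\cite{vNeu}). Put $\lambda_k=(\varphi\otimes\varphi)(v_k)$, so that
$|\lambda_k|\leq 1$. For $m<n$, both $\Omega_m^*\Omega_n$ and
$\Omega_n\Omega_m^*$ equal $v_{m+1}\cdots v_n$. As $\varphi$ is a product
state, Lemma \ref{LemEst} gives
\begin{align*}
\|\Omega_n-\Omega_m\|_2^2=\|\Omega_n^*-\Omega_m^*\|_2^2
&=2\,\mathrm{Re}\,(1-\lambda_{m+1}\cdots\lambda_n)\\
&\leq 2\sum_{k>m}|1-\lambda_k|\;\leq\; 14\sum_{k>m}q_k^2.
\end{align*}
So the $\sigma$-strong$^*$ limit exists. Unitarity and the identity
\eqref{EqCoc} pass to the limit, since multiplication and normal
$^*$-homomorphisms are $\sigma$-strongly$^*$ continuous on bounded sets.
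\end{proof}

We turn to the weight.

\begin{Lem}\label{LemDom} For $SU_q(2)$, one has
$\varphi\leq q^{-2}\varphi(w^*\,\cdot\,w)$, and both functionals take the value
$1-q^2$ at $p$.
\end{Lem}

\begin{proof} Apart from the common factor $1-q^2$, the coefficients of
$\omega_0,\omega_1,\omega_2,\ldots$ in the two functionals are
\[(1,\,q^2,\,q^4,\,q^6,\,q^8,\ldots)\qquad\textrm{and}\qquad
(1,\,q^2,\,q^{-2},\,q^4,\,q^6,\ldots).\]
This proves both claims on $C(SU_q(2))$. The inequality extends to
$\mathscr{L}^{\infty}(SU_q(2))$ by Kaplansky's density theorem.
\end{proof}

Put $c_n=(q_1\cdots q_n)^{-2}$, and consider the normal positive functionals
\[\psi_n=c_n\,\varphi(u_n^*\,\cdot\,u_n)
=\Big(\bigotimes_{k\leq n}q_k^{-2}\varphi_k(w_k^*\,\cdot\,w_k)\Big)\otimes
\Big(\bigotimes_{k>n}\varphi_k\Big).\]
Note that $\psi_n=\psi_n\otimes_n\varphi$, and that $\psi_n$ is a multiple of
the invariant state for $\Delta_{\Omega_n}$. By Lemma \ref{LemDom}, we have
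$\varphi\leq\psi_1\leq\psi_2\leq\cdots$. Hence
\[\varphi_{\Omega}(x)=\sup_n\psi_n(x),\qquad x\in M^+,\]
defines a normal faithful weight, which is the one considered in \cite{DeC1}.

\begin{Prop}\label{PropSemi} The weight $\varphi_{\Omega}$ is nsf, and
$\varphi_{\Omega}(1)=\infty$.
\end{Prop}

\begin{proof} We have $\psi_n(1)=c_n\rightarrow\infty$. Let $s_m$ be the
infimum of the commuting projections $p_k$ with $k>m$. Lemma \ref{LemDom}
gives
\[\varphi(1-s_m)\leq\sum_{k>m}q_k^2,\qquad\qquad
\psi_n(s_m)\leq\psi_n(p_{m+1}\cdots p_n)\leq c_m\quad(n>m).\]
So $s_m\rightarrow 1$ $\sigma$-strongly, and $\varphi_{\Omega}(s_m)\leq c_m$.
Thus each $x\in M$ is the $\sigma$-strong limit of the square integrable
elements $xs_m$.
\end{proof}

We come to the main point.

\begin{Theorem}\label{TheoInv} For every normal state $\omega$ on $M$ and every
$z\in M^+$,
\[\varphi_{\Omega}((\omega\otimes\iota)\Delta_{\Omega}(z))
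=\varphi_{\Omega}(z)
=\varphi_{\Omega}((\iota\otimes\omega)\Delta_{\Omega}(z)).\]
\end{Theorem}

\begin{proof} Put
\[\chi_n=(\omega\otimes\psi_n)\Delta_{\Omega},\qquad
\theta=(\omega\otimes\varphi)\Delta_{\Omega}.\]
Then $\theta$ is a normal state, the $\chi_n$ increase because the $\psi_n$ do,
and the first equality to be proven says that $\sup_n\chi_n=\sup_n\psi_n$ on
$M^+$.

Fix $n$, and take $x\in M_{\leq n}$ and $y\in M_{>n}$. We have
$\Omega=\Omega_n\Omega'$, where $\Omega'=\lim_r v_{n+1}\cdots v_r$ is a unitary
in $M_{>n}\otimes M_{>n}$. As $M_{\leq n}$ and $M_{>n}$ commute,
\begin{align*}
X&:=\Delta_{\Omega}(x)=\Delta_{\Omega_n}(x)\in M_{\leq n}\otimes M_{\leq n},\\
Y&:=\Delta_{\Omega}(y)=\Omega'\Delta(y)\Omega'^{*}\in M_{>n}\otimes M_{>n}.
\end{align*}
It follows that
\[(\iota\otimes\psi_n)(XY)
=(\iota\otimes\psi_n)(X)\,(\iota\otimes\varphi)(Y)
=\psi_n(x)\,(\iota\otimes\varphi)(Y).\]
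Indeed, the first equality holds for elementary tensors in these two algebras
because $\psi_n=\psi_n\otimes_n\varphi$, and so in general by separate
$\sigma$-weak continuity. The second is the invariance of $\psi_n$ for
$\Delta_{\Omega_n}$. Applying $\omega$, we find
$\chi_n(xy)=\psi_n(x)\theta(y)$. In particular, $\chi_n$ and $\psi_n$ agree on
$M_{\leq n}$, and so
\[\chi_n=\psi_n\otimes_n\theta,\qquad\qquad
\psi_n=\chi_n\otimes_n\varphi.\]
Since both sequences increase, we get for $m\leq n$ that
\[\psi_m\otimes_n\theta\leq\chi_n,\qquad\qquad
\chi_m\otimes_n\varphi\leq\psi_n.\]
Keep $m$ fixed and let $n\rightarrow\infty$. By Lemma \ref{LemTail}, we obtain
$\psi_m\leq\sup_n\chi_n$ and $\chi_m\leq\sup_n\psi_n$ on $M^+$. Hence the two
suprema are equal.

As $\psi_n$ is invariant for $\Delta_{\Omega_n}$ on both sides, the same
argument applies to $(\psi_n\otimes\omega)\Delta_{\Omega}$ and
$(\varphi\otimes\omega)\Delta_{\Omega}$. This gives the second equality.
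\end{proof}

\begin{Cor}\label{CorMain} The twist $(M,\Delta_{\Omega})$ of the compact
quantum group $(M,\Delta)$ is a non-compact von Neumann algebraic quantum
group, with $\varphi_{\Omega}$ as its left and right invariant weight. In
particular, $\Omega$ is not a coboundary, and the two quantum groups have
non-isomorphic reduced C$^*$-algebras and non-isomorphic universal
C$^*$-algebras.
\end{Cor}

\begin{proof} The first statement combines Theorem \ref{TheoCoc}, Proposition
\ref{PropSemi} and Theorem \ref{TheoInv}. A twist by a coboundary would be
compact. Finally, the C$^*$-algebras of $(M,\Delta)$ are unital, while those of
$(M,\Delta_{\Omega})$ are not.
\end{proof}

\emph{Remarks:} 1. The proof of Theorem \ref{TheoInv} does not assert that
$\|\chi_n-\psi_n\|\rightarrow 0$. This norm is $c_n$ times the norm of
$\theta-\varphi$ on $M_{>n}$, and $c_n$ grows very fast. Monotonicity lets us
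apply Lemma \ref{LemTail} to the fixed functionals $\psi_m$ and $\chi_m$, so
that no rate of convergence is required.

2. The quantum groups $SU_q(2)$ enter only through Lemmas \ref{LemEst} and
\ref{LemDom}. Let $(M_k,\Delta_k)$ be any compact quantum groups, with
invariant states $\varphi_k$, unitaries $w_k$, projections $p_k$ and constants
$t_k\geq 1$ such that
\[\varphi_k\leq t_k\,\varphi_k(w_k^*\,\cdot\,w_k),\qquad
t_k\,\varphi_k(w_k^*p_kw_k)\leq 1,\]
\[\sum_k\Big(\varphi_k(1-p_k)+
\big|1-(\varphi_k\otimes\varphi_k)((w_k\otimes w_k)\Delta_k(w_k^*))\big|\Big)
<\infty.\]
With $t_k$ in place of $q_k^{-2}$, the same proofs give a cocycle on the
product, and a two-sided invariant nsf weight of total mass $\prod_k t_k$ for
the twist. So this twist is compact exactly when $\prod_k t_k<\infty$.

\begin{thebibliography}{99}

\bibitem{DeC1} K. De Commer, On cocycle twisting of compact quantum groups,
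\emph{J. Funct. Anal.} \textbf{258} (2010), 3362--3375; arXiv:0905.2850.

\bibitem{DeC2} K. De Commer, Galois objects and cocycle twisting for locally
compact quantum groups, \emph{J. Operator Theory} \textbf{66} (2011), 59--106.

\bibitem{DeC4} K. De Commer, On projective representations for compact quantum
groups, \emph{J. Funct. Anal.} \textbf{260} (2011), 3596--3644;
arXiv:1006.2278.

\bibitem{DeC3} K. De Commer, On a Morita equivalence between the duals of
quantum $SU(2)$ and quantum $\widetilde{E}(2)$, \emph{Adv. Math.} \textbf{229}
(2012), 1047--1079; arXiv:0912.4350.

\bibitem{Don} M. Donvil and S. Vaes, W$^*$-superrigidity for discrete quantum
groups, arXiv:2504.03266.

\bibitem{Eno} M. Enock and L. Vainerman, Deformation of a Kac algebra by an
abelian subgroup, \emph{Comm. Math. Phys.} \textbf{178} (1996), 571--596.

\bibitem{Fim} P. Fima and L. Vainerman, Twisting and Rieffel's deformation of
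locally compact quantum groups. Deformation of the Haar measure, \emph{Comm.
Math. Phys.} \textbf{286} (2009), 1011--1050.

\bibitem{Kus3} J. Kustermans, Locally compact quantum groups in the universal
setting, \emph{Internat. J. Math.} \textbf{12} (2001), 289--338.

\bibitem{Kus1} J. Kustermans and S. Vaes, Locally compact quantum groups,
\emph{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{33} (2000), 837--934.

\bibitem{Kus2} J. Kustermans and S. Vaes, Locally compact quantum groups in the
von Neumann algebraic setting, \emph{Math. Scand.} \textbf{92} (2003), 68--92.

\bibitem{Lan} O.E. Lanford III and D. Ruelle, Observables at infinity and
states with short range correlations in statistical mechanics, \emph{Comm.
Math. Phys.} \textbf{13} (1969), 194--215.

\bibitem{vNeu} J. von Neumann, On infinite direct products, \emph{Compositio
Math.} \textbf{6} (1939), 1--77.

\bibitem{Pow} R.T. Powers, Representations of uniformly hyperfinite algebras
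and their associated von Neumann rings, \emph{Ann. of Math.} \textbf{86}
(1967), 138--171.

\bibitem{Tak} M. Takesaki, \emph{Theory of Operator Algebras I}, Springer,
New York (1979).

\bibitem{Wan} S. Wang, Tensor products and crossed products of Woronowicz
C$^*$-algebras, \emph{Proc. London Math. Soc.} (3) \textbf{71} (1995),
695--720.

\bibitem{Wor3} S.L. Woronowicz, Twisted $SU(2)$ group. An example of a
non-commutative differential calculus, \emph{Publ. Res. Inst. Math. Sci.}
\textbf{23} (1987), 117--181.

\bibitem{Wor1} S.L. Woronowicz, Compact matrix pseudogroups, \emph{Comm. Math.
Phys.} \textbf{111} (1987), 613--665.

\bibitem{Wor2} S.L. Woronowicz, Compact quantum groups, in: \emph{Sym\'etries
quantiques (Les Houches, 1995)}, North-Holland, Amsterdam (1998), 845--884.

\end{thebibliography}

\end{document}
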